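\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}

\title{Volume density and convexification of manifolds\\ with non-convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

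\begin{document}
\maketitle

\begin{abstract}
For non-collapsed manifolds with pointwise or integral lower bounds on the Ricci curvature and on the second fundamental form, we prove that the boundary can be made convex by a uniformly bounded conformal change, with the weighted Ricci curvature staying bounded below, if and only if balls of radius $s$ have volume at least of order $s^n$. Volume comparison, Li--Yau and spectral gap estimates, and Gromov--Hausdorff precompactness follow, without a rolling ball condition and without upper curvature bounds. Under pointwise lower bounds, volume of order $s^{n+\alpha}$ suffices for these consequences precisely when $\alpha<1$.
\end{abstract}

\section{Introduction}

In all that follows, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge2$ with non-empty boundary. We write $d$ for its length metric, $B(x,s)$ for its open balls, $V(x,s)$ for their volumes, $\sigma$ for the boundary measure and $p_t(x,y)$ for the Neumann heat kernel. The second fundamental form $\II$ is normalized to be non-negative on convex boundaries. We denote by $\Ric_-$ and $\II_-$ the negative parts of the smallest eigenvalues of $\Ric$ and $\II$.

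If $\partial M$ is convex, then a lower Ricci bound controls volume growth, heat flow and the Neumann spectral gap, by the theorems of Bishop--Gromov and Li--Yau \cite{LY}. If only $\II\ge-\lambda$ is known, this is no longer true, because $M$ may have narrow necks. The usual remedy, going back to R.~Chen \cite{Chen} and J.~Wang \cite{JWang}, is to assume that a ball of fixed radius can roll along the inside of $\partial M$, usually together with sectional curvature bounds near $\partial M$. The same assumption appears in the results under integral Ricci bounds \cite{PRR,RW}, and in recent work such as \cite{FLZ}. It is restrictive: it excludes, for instance, a sequence of smoothings of a cube. The compactness theory of Wong \cite{Wong} and Yamaguchi--Zhang \cite{YZ} relies instead on the intrinsic curvature of $\partial M$.

A second approach is to make the boundary convex by a conformal change. This idea is due to F.-Y.~Wang \cite{FYWang} for manifolds and to Lierl and Sturm \cite{LS} for subsets of RCD-spaces. Bormann and Tewodrose \cite{BT} recently showed that a suitable conformal factor exists as soon as the \emph{Dynkin constant}
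\[
\mathsf k(T):=\sup_{x\in M}\int_0^T\!\!\int_M p_t(x,y)\,d\mu(y)\,dt,
\qquad \mu:=\Ric_-\cdot\vol+\II_-\cdot\sigma,
\]
is small; see \cite{BRRT} for non-smooth spaces. This hypothesis involves the heat kernel and the boundary measure, which are among the objects one would like to estimate. Even for $\Ric\ge-K$ and $\II\ge-\lambda$, the general bound for $\mathsf k(T)$ in \cite{BT} has a constant that depends on $M$ in an unspecified way. So the question remains which geometric condition should take the place of the rolling ball.

Our main result answers this question for non-collapsed manifolds. By a \emph{$(b,\kappa)$-convexification} of $M$ we mean a smooth function $\psi:M\to[0,b]$ such that $e^{2\psi}g$ has strictly convex boundary and, with the measure $e^{2\psi}\vol$, has $(n+1)$-dimensional weighted Ricci curvature at least $-\kappa$. In particular, $(M,d)$ is then $e^b$-bi-Lipschitz to an $\RCD(-\kappa,n+1)$-space.

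\begin{theorem}\label{thm1}
Let $p\in(n/2,\infty]$ and $q\in(n-1,\infty]$. Let $\M$ be a family of $n$-dimensional manifolds for which there are $K,\lambda,v_0>0$ with
\[
\|\Ric_-\|_{L^p(B(x,1))}\le K,\qquad \|\II_-\|_{L^q(\partial M\cap B(x,1))}\le\lambda,\qquad V(x,1)\ge v_0
\]
for all $M\in\M$ and $x\in M$. Then the following are equivalent.
\begin{enumerate}
\item There is $v>0$ such that $V(x,s)\ge vs^n$ for all $M\in\M$, $x\in M$ and $s\le1$.
\item There are $b,\kappa\ge0$ such that every $M\in\M$ has a $(b,\kappa)$-convexification.
\item $\mathsf k(T)\to0$ as $T\to0$, uniformly on $\M$.
\item There is $B>0$ such that $p_t(x,y)\le Bt^{-n/2}$ for all $M\in\M$, $x,y\in M$ and $t\le1$.
\end{enumerate}
In this case $b$ can be taken arbitrarily small, and $\M$ is precompact in the pointed Gromov--Hausdorff topology.
\end{theorem}

No smallness of $K$ or $\lambda$ is required. Nothing is assumed about the area or the intrinsic geometry of $\partial M$, and there is no upper bound on any curvature.

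\medskip

The essential implication is (i) $\Rightarrow$ (ii). It follows from our second main result, which is quantitative and also allows some collapsing. For $q\in[1,\infty]$ put
\[
\W_q(R):=\int_0^R\ \sup_{x\in M}\ \frac{\|\Ric_-\|_{L^1(B(x,s))}+s^{(n-1)(1-1/q)}\|\II_-\|_{L^q(\partial M\cap B(x,s))}}{V(x,2s)}\ s\,ds.
\]

\begin{theorem}\label{thm2}
There are $c,C>0$, depending only on $n$, with the following property. If $\W_q(R)<\eta\le c$ for some $q\in[1,\infty]$ and $R>0$, then $M$ has a $(C\eta,\,C\eta/R^2)$-convexification and $\mathsf k(R^2)\le C\eta$. Moreover:
\begin{enumerate}
\item For all $x\in M$ and $0<s\le r\le R$,
\[
\frac{V(x,r)}{r^n}\le(1+C\eta)\frac{V(x,s)}{s^n},\qquad \sigma(B(x,r))\le Cr^{n-1}.
\]
\item Every positive solution $w$ of the Neumann heat equation on $M\times(0,\infty)$ satisfies
\[
\frac{|\nabla w|^2}{w^2}-4\frac{\partial_tw}{w}\le\frac{16n}{t}+\frac{C\eta}{R^2}.
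\]
\item The first positive Neumann eigenvalue is at least $R^{-2}e^{-C(1+D/R)}$, where $D=\mathrm{diam}(M)$.
\end{enumerate}
\end{theorem}

If $\Ric\ge-K$ and $\II\ge-\lambda$ with $K,\lambda\ge0$, then
\begin{equation}\label{eq:wiener}
\W_\infty(R)\le\frac{KR^2}2+\lambda\int_0^R\frac{s^n\,ds}{\inf_{z\in\partial M}V(z,s)},
\end{equation}
since $B(z,s)\subset B(x,2s)$ for $z\in\partial M\cap B(x,s)$. The hypothesis of Theorem \ref{thm2} thus becomes a Wiener-type condition on the volume of balls centered at the boundary. It applies when these volumes are at least of order $s^{n+\alpha}$ with $\alpha<1$. We show in Theorem \ref{thm:critical} that for $\alpha=1$ the spectral gap estimate fails, and that for $n\ge3$ precompactness fails as well.

The proof rests on two estimates, each of which supplies the hypothesis of the other. A small potential of $\mu$ yields a convexification. A convexification yields the bound $\sigma(B(x,r))\le Cr^{n-1}$ and a Harnack inequality, and these bound the potential of $\mu$ by $\W_q$. A continuity argument in the scale closes the loop.

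For convex boundaries, Bru\`e, Naber and Semola \cite[Theorem 1.4]{BNS} proved such an area bound, with a constant depending on a lower volume bound. Their theorem concerns non-collapsed $\RCD(K,n)$-spaces with the Hausdorff measure, so it does not apply to the weighted spaces that occur here. We give a direct proof for these.

\bigskip

The area bound is the subject of Section 2. In Section 3 we construct the conformal factor and prove Theorem \ref{thm2}. Section 4 contains the proof of Theorem \ref{thm1} and the examples at the critical exponent.

\subsection{Some preliminaries}

Unless stated otherwise, $C$ denotes a positive constant that depends only on $n$ and may change from line to line. The outward unit normal is $\nu$, and $\II(\xi,\xi)=\langle\nabla_\xi\nu,\xi\rangle$.

\subsubsection*{Geodesics and strictly convex boundaries}
Suppose that $\II>0$. We use the following classical facts, see \cite{AA,Bishop}. Any two distinct points of $M$ are joined by a shortest path. Each such path is a geodesic, and it meets $\partial M$ at most at its endpoints. Every non-constant geodesic of $M$ that meets $\partial M$ does so transversally.

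Let $S_x$ be the set of unit vectors at $x$, restricted to those pointing strictly inward if $x\in\partial M$. For $e\in S_x$, let $\tau(e)$ be the last time up to which $\gamma_e(t)=\exp_x(te)$ stays in $M$ and minimizes. Let $J(t,e)$ be the Jacobian of $(t,e)\mapsto\gamma_e(t)$. As on closed manifolds,
\begin{equation}\label{eq:polar}
V(x,r)=\int_{S_x}\int_0^{\min\{r,\tau(e)\}}J(t,e)\,dt\,de.
\end{equation}

\subsubsection*{Weighted Ricci curvature}
The $(n+1)$-dimensional weighted Ricci tensor of $(M,g,e^{-f}\vol)$ is $\Ric+\Hess f-df\otimes df$. If this tensor is at least $-\kappa g$ and $\partial M$ is convex, then $(M,d,e^{-f}\vol)$ is an $\RCD(-\kappa,n+1)$-space \cite{Han}. We need this only to interpret our results.

Put $\tilde g=e^{2\psi}g$, and mark all objects associated with $\tilde g$ by a tilde. Then $e^{2\psi}\vol=e^{-f}\widetilde\vol$ with $f=(n-2)\psi$. The transformation rules are
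\begin{align*}
\widetilde\Ric&=\Ric-(n-2)(\Hess\,\psi-d\psi\otimes d\psi)-\big(\Delta\psi+(n-2)|\nabla\psi|^2\big)g,\\
\widetilde\Hess\,\psi&=\Hess\,\psi-2\,d\psi\otimes d\psi+|\nabla\psi|^2g.
\end{align*}
They give the formula for a time change, cf.\ \cite{HS}:
\begin{equation}\label{eq:timechange}
\widetilde\Ric+\widetilde\Hess f-df\otimes df=\Ric-(\Delta\psi)\,g-(n-1)(n-2)\,d\psi\otimes d\psi.
\end{equation}
On the boundary,
\begin{equation}\label{eq:II}
\widetilde\II=e^\psi\big(\II+(\partial_\nu\psi)\,g\big).
\end{equation}

\section{Area of convex boundaries}

The goal of this section is Theorem \ref{thm:area}, an upper bound for the area of a convex boundary. It is important for the continuity argument that the weight enters only through its oscillation.

In Subsections 2.1 and 2.2 we assume that $\II>0$ and that
\[
\Ric+\Hess f\ge-\kappa g
\]
for some $\kappa\ge0$ and some smooth function $f$. We put
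\[
E(r):=\exp\big(3\,(\max f-\min f)+\kappa r^2/6\big).
\]
All volumes and areas are the unweighted ones.

\subsection{Jacobians and bounded weights}

The following lemma is a version of the comparison estimates for bounded weights in \cite{WW,Yang,MW}. Note that the exponent is the topological dimension.

\begin{lemma}\label{lem:jac}
For $x\in M$, $e\in S_x$ and $0<s\le t\le\min\{r,\tau(e)\}$,
\begin{equation}\label{eq:jac}
\frac{J(t,e)}{t^{n-1}}\le E(r)\,\frac{J(s,e)}{s^{n-1}},\qquad J(t,e)\le E(r)\,t^{n-1}.
\end{equation}
Furthermore, for $0<s\le r$,
\begin{equation}\label{eq:BG}
V(x,r)\le E(r)\,(r/s)^n\,V(x,s).
\end{equation}
\end{lemma}

\begin{proof}
Write $f(t)$ for $f(\gamma_e(t))$, and put $m=\partial_t\log J$ on $(0,\tau(e))$. The Riccati inequality reads $m'+m^2/(n-1)\le\kappa+f''$. Since $2tm-t^2m^2/(n-1)\le n-1$, it implies
\[
(t^2m)'\le n-1+\kappa t^2+t^2f''.
\]
Let $\bar f(t)=\frac1t\int_0^tf$, so that $\bar f'=(f-\bar f)/t$. Two integrations by parts give $\int_0^ts^2f''\,ds=t^2(f'-2\bar f')$. As $t^2m\to0$ for $t\to0$, we obtain
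\[
m\le\frac{n-1}t+\frac{\kappa t}3+f'-2\bar f'.
\]
Thus $\log(J/t^{n-1})-\kappa t^2/6-f+2\bar f$ is non-increasing. This proves the first inequality in \eqref{eq:jac}, and the second one follows as $s\to0$. For \eqref{eq:BG}, substitute $t=(r/s)t'$ in \eqref{eq:polar} and compare $J(t,e)$ with $J(t',e)$.
\end{proof}

\subsection{Counting directions at boundary points}

\begin{definition}
For $z\in\partial M$ and $y\in M\setminus\partial M$, the \emph{height} of $y$ seen from $z$ is
\[
\beta(z,y):=\min\big\{\langle\xi,-\nu(z)\rangle:\ t\mapsto\exp_z(t\xi),\ t\in[0,1],\ \text{is a shortest path from $z$ to $y$}\big\}.
\]
\end{definition}

The function $\beta$ is positive and lower semicontinuous. We estimate its integral in each of the two variables. The method is in the spirit of the visibility arguments of Santal\'o and Croke \cite{Croke}.

\begin{lemma}\label{lem:height}
Let $r>0$, and let $\omega_{n-1}$ be the volume of the unit ball in $\R^{n-1}$.
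\begin{enumerate}
\item For every $z\in\partial M$,
\[
\int_{B(z,r)}\beta(z,y)\,d\vol(y)\ge\frac{V(z,r)^2}{2E(r)\,\omega_{n-1}r^{n-1}}.
\]
\item For every $y\in M\setminus\partial M$,
\[
\int_{\partial M\cap B(y,r)}\beta(z,y)\,d\sigma(z)\le nE(r)\,V(y,r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A point $y\in B(z,r)$ with $\beta(z,y)\le t$ is the image under $\exp_z$ of a minimizing vector in the slab
\[
\{\xi:\ |\xi|<r,\ 0<\langle\xi,-\nu\rangle\le t\}.
\]
By \eqref{eq:jac}, the Jacobian of $\exp_z$ at such a vector is at most $E(r)$. Hence these points $y$ have total volume at most $At$, where $A=E(r)\omega_{n-1}r^{n-1}$. Therefore the integral in (i) is at least
\[
\int_0^\infty\big(V(z,r)-At\big)_+\,dt=\frac{V(z,r)^2}{2A}.
\]

(ii) Let $U\subset S_y$ be the set of directions $e$ for which $\gamma_e$ reaches $\partial M$, and let $T(e)$ be the first time at which it does. By transversality, $U$ is open and $F(e):=\gamma_e(T(e))$ is a smooth map from $U$ to $\partial M$. Put $\theta(e):=\langle\dot\gamma_e(T(e)),\nu\rangle>0$. Orthogonal projection from $T_{F(e)}\partial M$ onto $\dot\gamma_e^\perp$ multiplies $(n-1)$-dimensional volume by $\theta(e)$. By the Gauss lemma, the Jacobian of $F$ is therefore $J(T(e),e)/\theta(e)$.

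Let $U_0=\{e\in U:\ T(e)=\tau(e)<r\}$. Every $z\in\partial M\cap B(y,r)$ is of the form $F(e)$ for some $e\in U_0$ with $\beta(z,y)=T(e)\theta(e)$. The area formula gives
\[
\int_{\partial M\cap B(y,r)}\beta(z,y)\,d\sigma(z)\le\int_{U_0}T(e)\,J(T(e),e)\,de.
\]
By \eqref{eq:jac}, $T\,J(T,e)\le nE(r)\int_0^TJ(t,e)\,dt$ for $e\in U_0$ and $T=T(e)$. The claim now follows from \eqref{eq:polar}.
\end{proof}

\begin{theorem}\label{thm:area}
For all $x\in M$ and $r>0$,
\[
\sigma(B(x,r))\le 2n\,16^n\,\omega_{n-1}\,E(4r)^4\,r^{n-1}.
\]
\end{theorem}

\begin{proof}
Put $E=E(4r)$ and $\Gamma=\partial M\cap B(x,r)$. Let $I$ be the integral of $\beta$ over the pairs $(z,y)$ with $z\in\Gamma$ and $d(z,y)<r$. For such pairs $y\in B(x,2r)$, so Lemma \ref{lem:height}(ii) yields
\[
I\le nE\int_{B(x,2r)}V(y,r)\,d\vol(y)\le nE\,V(x,3r)^2.
\]
For $z\in\Gamma$, \eqref{eq:BG} gives $V(x,3r)\le V(z,4r)\le4^nE\,V(z,r)$. Hence Lemma \ref{lem:height}(i) yields
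\[
I\ge\sigma(\Gamma)\,\frac{V(x,3r)^2}{2\cdot16^nE^3\,\omega_{n-1}r^{n-1}}.
\]
The factor $V(x,3r)^2$ cancels, and the assertion follows.
\end{proof}

\subsection{Back to the original metric}

From now on $\partial M$ need not be convex.

\begin{corollary}\label{cor:transfer}
Suppose that $M$ has a $(b,\kappa)$-convexification. For $0<s\le r$ put $E=\exp\big(C(b+\kappa e^{2b}r^2)\big)$. Then for all $x\in M$,
\[
V(x,r)\le E\,(r/s)^n\,V(x,s),\qquad\sigma(B(x,r))\le CE\,r^{n-1}.
\]
\end{corollary}

\begin{proof}
Lemma \ref{lem:jac} and Theorem \ref{thm:area} apply to $\tilde g=e^{2\psi}g$ with the weight $f=(n-2)\psi$, whose oscillation is at most $nb$. It remains to use the inclusions $\tilde B(x,s)\subset B(x,s)\subset\tilde B(x,e^bs)$ and the inequalities $\vol\le\widetilde\vol\le e^{nb}\vol$ and $\sigma\le\tilde\sigma$.
\end{proof}

\section{Convexification}

In this section we prove Theorem \ref{thm2}. We fix smooth functions $k\ge\Ric_-$ on $M$ and $\ell>\II_-$ on $\partial M$, and we put
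\[
\omega:=k\cdot\vol+\ell\cdot\sigma,\qquad P_t\omega(x):=\int_Mp_t(x,y)\,d\omega(y),\qquad\Lambda:=20n^2.
\]

\subsection{The potential and the conformal factor}

\begin{definition}
For $r>0$, the \emph{potential} $h_r$ is the unique solution of
\[
-\Delta h_r+r^{-2}h_r=k\quad\text{on }M,\qquad\partial_\nu h_r=\ell\quad\text{on }\partial M.
\]
We put $\Theta(r):=\max_Mh_r$. The scale $r$ is called \emph{admissible} if $\Theta(r)\le1/(2\Lambda)$.
\end{definition}

By elliptic regularity and the maximum principle, $h_r$ is smooth and positive.

\begin{lemma}\label{lem:theta}
The function $\Theta$ is continuous, and $\Theta(r)\to0$ as $r\to0$. Moreover,
\begin{equation}\label{eq:dynkin}
e^{-1}\sup_M\int_0^{r^2}P_t\omega\,dt\ \le\ \Theta(r)\ \le\ 2\sup_M\int_0^{r^2}P_t\omega\,dt.
\end{equation}
\end{lemma}

\begin{proof}
The difference $h_r-h_s$ has zero normal derivative and satisfies $(-\Delta+r^{-2})(h_r-h_s)=(s^{-2}-r^{-2})h_s$. The maximum principle gives $|h_r-h_s|\le|r^2/s^2-1|\,\Theta(s)$, so $\Theta$ is continuous.

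Given $\varepsilon>0$, choose a smooth function $\varphi$ with $0\le\varphi\le\varepsilon$ and $\partial_\nu\varphi\ge\ell$. Then $\varphi+r^2\max|k+\Delta\varphi|$ is a supersolution of the problem defining $h_r$. Hence $\limsup_{r\to0}\Theta(r)\le\varepsilon$.

By Green's formula, $h_r=\int_0^\infty e^{-t/r^2}P_t\omega\,dt$. This gives the first inequality in \eqref{eq:dynkin}. For the second, split the integral into the intervals $[jr^2,(j+1)r^2]$. By the semigroup property, the integral of $P_t\omega$ over each of them is at most the supremum in \eqref{eq:dynkin}. Finally, $\sum_{j\ge0}e^{-j}\le2$.
\end{proof}

The next proposition is a simple form of the time change of Carron, Mondello and Tewodrose \cite{CMT}, which was adapted to manifolds with boundary in \cite{BT}.

\begin{proposition}\label{prop:factor}
Let $r$ be admissible, and put
\[
\psi:=\Lambda^{-1}\log(1+2\Lambda h_r),\qquad\kappa:=2\Theta(r)/r^2.
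\]
Then $\psi$ is a $(2\Theta(r),\kappa)$-convexification of $M$, and
\begin{equation}\label{eq:psi}
\Delta\psi+\Lambda|\nabla\psi|^2\le\kappa-k\quad\text{on }M,\qquad\partial_\nu\psi\ge\ell\quad\text{on }\partial M.
\end{equation}
\end{proposition}

\begin{proof}
The function $u=1+2\Lambda h_r$ takes values in $[1,2]$, and $0\le\psi\le2h_r$. We compute
\[
\Delta\psi+\Lambda|\nabla\psi|^2=\frac{\Delta u}{\Lambda u}=\frac{2(r^{-2}h_r-k)}u\le\kappa-k,
\qquad\partial_\nu\psi=\frac{2\ell}u\ge\ell.
\]
Since $\ell>\II_-$, \eqref{eq:II} shows that $\widetilde\II>0$. Since $\Lambda\ge(n-1)(n-2)$ and $\Ric\ge-kg$, the right hand side of \eqref{eq:timechange} is at least $-\kappa g\ge-\kappa\tilde g$.
\end{proof}

\subsection{Heat flow at admissible scales}

The same function $\psi$ controls the heat flow of the original metric. We follow the maximum principle argument of \cite{LY}, with a weight in front of the gradient term as in \cite{JWang,Carron}.

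\begin{proposition}\label{prop:LY}
Let $r$ be admissible and $\kappa=2\Theta(r)/r^2$. Let $w>0$ solve the Neumann heat equation on $M\times(0,\infty)$, and put $\varphi=\log w$. Then
\begin{equation}\label{eq:LY}
|\nabla\varphi|^2-4\,\partial_t\varphi\le\frac{16n}t+12n\kappa.
\end{equation}
Consequently, for $0<t_1<t_2$ and $x,y\in M$,
\begin{equation}\label{eq:harnack}
w(x,t_1)\le w(y,t_2)\Big(\frac{t_2}{t_1}\Big)^{4n}\exp\Big(\frac{d(x,y)^2}{t_2-t_1}+3n\kappa(t_2-t_1)\Big).
\end{equation}
\end{proposition}

\begin{proof}
After a small shift in time we may assume that $w$ is smooth and positive up to $t=0$. Put
\[
a:=e^{-2\psi}\in[\tfrac12,1],\qquad Q:=a|\nabla\varphi|^2-2\,\partial_t\varphi,\qquad
\mathcal L:=\Delta+2\langle\nabla\varphi,\nabla\cdot\rangle-\partial_t.
\]
On $\partial M$ we have $\partial_\nu\varphi=0$, hence $\partial_\nu|\nabla\varphi|^2=-2\,\II(\nabla\varphi,\nabla\varphi)$. By \eqref{eq:psi},
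\begin{equation}\label{eq:bdry}
\partial_\nu Q=-2a\big(\II(\nabla\varphi,\nabla\varphi)+\partial_\nu\psi\,|\nabla\varphi|^2\big)\le0.
\end{equation}
The equation $\partial_t\varphi=\Delta\varphi+|\nabla\varphi|^2$ gives $\mathcal L\,\partial_t\varphi=0$. Together with Bochner's formula, it also gives
\begin{align*}
a^{-1}\mathcal LQ={}&2|\Hess\,\varphi|^2+2\,\Ric(\nabla\varphi,\nabla\varphi)-8\,\Hess\,\varphi(\nabla\psi,\nabla\varphi)\\
&+\big(4|\nabla\psi|^2-2\Delta\psi-4\langle\nabla\psi,\nabla\varphi\rangle\big)|\nabla\varphi|^2.
\end{align*}
We insert \eqref{eq:psi} and the two estimates
\begin{align*}
8|\Hess\,\varphi||\nabla\psi||\nabla\varphi|&\le|\Hess\,\varphi|^2+16|\nabla\psi|^2|\nabla\varphi|^2,\\
4|\nabla\psi||\nabla\varphi|^3&\le\frac{|\nabla\varphi|^4}{8n}+32n|\nabla\psi|^2|\nabla\varphi|^2.
\end{align*}
Since $2\Lambda\ge16+32n$, the result is
\[
a^{-1}\mathcal LQ\ge\frac{(\Delta\varphi)^2}n-\frac{|\nabla\varphi|^4}{8n}-2\kappa|\nabla\varphi|^2.
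\]
Moreover, $-\Delta\varphi=\frac12Q+(1-\frac a2)|\nabla\varphi|^2\ge\frac12(Q+|\nabla\varphi|^2)$. Thus, wherever $Q\ge0$,
\begin{equation}\label{eq:LQ}
a^{-1}\mathcal LQ\ge\frac{Q^2}{4n}+\frac{|\nabla\varphi|^4}{8n}-2\kappa|\nabla\varphi|^2\ge\frac{Q^2}{4n}-8n\kappa^2.
\end{equation}

Suppose that $tQ$ attains a positive maximum over $M\times[0,T]$ at $(x_0,t_0)$. If $x_0\in\partial M$, then $\partial_\nu Q\ge0$ at this point, so $\partial_\nu Q=0$ by \eqref{eq:bdry}. In every case, therefore, $\nabla Q=0$, $\Delta Q\le0$ and $\partial_t(tQ)\ge0$ at $(x_0,t_0)$. This means that $\mathcal LQ\le Q/t_0$ there. By \eqref{eq:LQ} we get $Q^2\le8nQ/t_0+32n^2\kappa^2$, and so $t_0Q\le8n+6n\kappa T$.

It follows that $Q(\cdot,T)\le8n/T+6n\kappa$ for all $T>0$. This implies \eqref{eq:LY}, because $a\ge\frac12$.

Finally, let $\gamma:[t_1,t_2]\to M$ be a constant speed shortest path from $x$ to $y$. By \eqref{eq:LY},
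\[
\frac d{dt}\varphi(\gamma_t,t)\ge\frac14|\nabla\varphi|^2-|\nabla\varphi||\dot\gamma|-\frac{4n}t-3n\kappa
\ge-|\dot\gamma|^2-\frac{4n}t-3n\kappa.
\]
Integration gives \eqref{eq:harnack}.
\end{proof}

\begin{corollary}\label{cor:kernel}
Let $r$ be admissible and $0<s\le r$. Then for all $x,y\in M$,
\[
p_{s^2}(x,y)\le\frac C{V(y,s)},\qquad
P_{s^2}\omega(x)\le C\sup_{x'\in M}\frac{\omega(B(x',s))}{V(x',2s)}.
\]
\end{corollary}

\begin{proof}
We apply \eqref{eq:harnack} to $p_t(x,\cdot)$ with $t_1=s^2$ and $t_2=2s^2$. As $\kappa s^2\le1$, averaging over $B(y,s)$ gives
\[
p_{s^2}(x,y)\le\frac C{V(y,s)}\int_{B(y,s)}p_{2s^2}(x,x')\,d\vol(x').
\]
The first claim follows, since $p_{2s^2}(x,\cdot)$ has integral $1$.

For $d(x',y)<s$, Proposition \ref{prop:factor} and Corollary \ref{cor:transfer} give $V(x',2s)\le V(y,3s)\le CV(y,s)$. We integrate the displayed inequality against $d\omega(y)$ and exchange the integrals:
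\[
P_{s^2}\omega(x)\le C\int_Mp_{2s^2}(x,x')\,\frac{\omega(B(x',s))}{V(x',2s)}\,d\vol(x').
\]
This proves the second claim.
\end{proof}

\subsection{Controlling the potential}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $k$ and $\ell$ with $k\le\Ric_-+\varepsilon$ and $\ell\le\II_-+\varepsilon$. Let $\W'_q$ be defined like $\W_q$, with $k,\ell$ in the place of $\Ric_-,\II_-$. On the fixed manifold $M$, the ratios $V(x,2s)/s^n$ are bounded below and the ratios $\sigma(B(x,s))/s^{n-1}$ are bounded above for $s\le R$. Hence $\W'_q(R)<\eta$ if $\varepsilon$ is small enough.

Let $r\le R$ be admissible. By Proposition \ref{prop:factor} and Corollary \ref{cor:transfer}, $\sigma(B(x,s))\le Cs^{n-1}$ for all $x\in M$ and $s\le r$. H\"older's inequality then gives
\[
\omega(B(x,s))\le\|k\|_{L^1(B(x,s))}+Cs^{(n-1)(1-1/q)}\|\ell\|_{L^q(\partial M\cap B(x,s))},
\]
with $C$ independent of $q$. From \eqref{eq:dynkin} and Corollary \ref{cor:kernel} we conclude that
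\begin{equation}\label{eq:bootstrap}
\Theta(r)\le4\int_0^r\sup_MP_{s^2}\omega\ s\,ds\le C_1\W'_q(r)\le C_1\eta,
\end{equation}
where $C_1$ depends only on $n$.

Put $c:=1/(4\Lambda C_1)$. Then \eqref{eq:bootstrap} shows that $\Theta$ does not take the value $1/(2\Lambda)$ on $(0,R]$. By Lemma \ref{lem:theta}, $\Theta$ is continuous and tends to $0$ as $r\to0$. Therefore $R$ is admissible, and $\Theta(R)\le C_1\eta$.

Proposition \ref{prop:factor} now provides the convexification. The bound on $\mathsf k(R^2)$ follows from \eqref{eq:dynkin}, since $\mu\le\omega$. Assertions (i) and (ii) follow from Corollary \ref{cor:transfer} and Proposition \ref{prop:LY}.

For (iii), put $t=R(D+R)$ and fix $x_0\in M$. By \eqref{eq:harnack},
\[
p_{2t}(x,\cdot)\ge\delta\,p_t(x_0,\cdot)\quad\text{for all }x\in M,\qquad\text{where }\delta=e^{-C(1+D/R)}.
\]
So the heat semigroup at time $2t$ reduces the oscillation of every continuous function at least by the factor $1-\delta$. For the first positive eigenvalue $\lambda_1$ this gives $e^{-2t\lambda_1}\le1-\delta$. Hence $\lambda_1\ge\delta/(2t)$, which is (iii) after enlarging $C$.
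\end{proof}

\begin{corollary}\label{cor:precompact}
For fixed $n$ and $R$, the manifolds with $\W_q(R)<c$ for some $q$ form a precompact family in the pointed Gromov--Hausdorff topology.
\end{corollary}

\begin{proof}
By Theorem \ref{thm2}(i) they are length spaces whose volume measures are uniformly doubling at scales up to $R$. Gromov's compactness criterion applies.
\end{proof}

\section{Volume density as a criterion}

\subsection{Equivalence of the four conditions}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) $\Rightarrow$ (iii) and (iv). For $s\le1$, H\"older's inequality gives
\[
\frac{\|\Ric_-\|_{L^1(B(x,s))}}{V(x,2s)}\le K\,V(x,s)^{-1/p}\le K(vs^n)^{-1/p}.
\]
Hence, for $R\le1$,
\[
\W_q(R)\le\frac{Kv^{-1/p}}{2-n/p}\,R^{2-n/p}+\frac{\lambda v^{-1}}{1-(n-1)/q}\,R^{1-(n-1)/q}.
\]
This tends to $0$ with $R$, uniformly on $\M$. Theorem \ref{thm2} now yields (iii) and convexifications with arbitrarily small $b$. Corollary \ref{cor:precompact} yields precompactness.

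Fix $R\le1$ with $\W_q(R)<c$ on $\M$. The proof of Theorem \ref{thm2} shows that $R$ is admissible for suitable $k,\ell$. By Corollary \ref{cor:kernel}, $p_t\le Cv^{-1}t^{-n/2}$ for $t\le R^2$. Since $\sup p_t$ is non-increasing in $t$, (iv) follows.

(iii) $\Rightarrow$ (ii). Choose $r>0$ such that $\mathsf k(r^2)<1/(4\Lambda)$ on $\M$. For each $M$, take $k,\ell$ so close to $\Ric_-,\II_-$ that $\sup_M\int_0^{r^2}P_t\omega\,dt\le1/(4\Lambda)$. This is possible because the corresponding supremum for $k=\ell=1$ is finite, by \eqref{eq:dynkin}. Then $r$ is admissible, again by \eqref{eq:dynkin}. Proposition \ref{prop:factor} gives a $(1/\Lambda,\,1/(\Lambda r^2))$-convexification.

(ii) $\Rightarrow$ (i). Apply Corollary \ref{cor:transfer} with $r=1$ and use $V(x,1)\ge v_0$.

(iv) $\Rightarrow$ (i). This is a well-known argument, see \cite{SC}. Write $V(x,s)=\theta s^n$ with $s\le1$, and suppose that $2B\theta\le1$. Put $\varphi=(s-d(x,\cdot))_+$ and $t=(2B\theta)^{2/n}s^2\le1$. By the spectral theorem and (iv),
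\[
\|\varphi\|_2^2\le t\|\nabla\varphi\|_2^2+Bt^{-n/2}\|\varphi\|_1^2\le tV(x,s)+\tfrac12\|\varphi\|_2^2.
\]
As $\|\varphi\|_2^2\ge\frac14s^2V(x,s/2)$, this implies
\[
\frac{V(x,s/2)}{(s/2)^n}\le2^{n+3}(2B\theta)^{2/n}\,\theta.
\]
If $\theta$ is less than a suitable $\theta_0(n,B)>0$, then the right hand side is at most $\theta/2$. Iterating, we would find that the volume density of $M$ at $x$ is zero, which is false. Thus (i) holds with $v=\theta_0$.
\end{proof}

\subsection{The critical exponent}

For $K,\lambda,\alpha\ge0$ and $v>0$, let $\M_\alpha(n,K,\lambda,v)$ be the family of $n$-dimensional manifolds with
\[
\Ric\ge-K,\qquad\II\ge-\lambda,\qquad V(z,s)\ge vs^{n+\alpha}\quad\text{for all }z\in\partial M,\ s\le1.
\]

\begin{theorem}\label{thm:critical}
\begin{enumerate}
\item If $\alpha<1$, then the conclusions of Theorem \ref{thm2} hold on $\M_\alpha(n,K,\lambda,v)$ with $\eta=c$ and some $R=R(n,K,\lambda,v,\alpha)>0$. In particular, this family is precompact in the pointed Gromov--Hausdorff topology.
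\item For every $n\ge2$ there is $v>0$ such that $\M_1(n,0,1,v)$ contains manifolds of bounded diameter whose first positive Neumann eigenvalues tend to $0$.
\item For every $n\ge3$ there is $v>0$ such that $\M_1(n,0,8,v)$ is not precompact.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:wiener}, for $R\le1$,
\[
\W_\infty(R)\le\frac{KR^2}2+\frac{\lambda R^{1-\alpha}}{(1-\alpha)v}.
\]
This proves (i). Assertions (ii) and (iii) are the content of the two examples below.
\end{proof}

In the examples, $c'$ denotes positive constants that depend only on $n$.

\begin{example}[Two chambers]
For small $\varepsilon>0$, remove the open unit discs centered at $(0,0)$ and $(2+2\varepsilon,0)$ from the flat torus $\R^2/\big((4+4\varepsilon)\mathbb Z\times(2+2\varepsilon)\mathbb Z\big)$. Let $M_\varepsilon$ be the product of the remaining surface with a fixed flat torus of dimension $n-2$. Then $M_\varepsilon$ is flat, $\II\ge-1$, and the diameters are bounded.

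The surface consists of two chambers and four necks. In suitable coordinates each neck has the form
\[
\big\{(x,y):\ |x|<1,\ |y|\le\varepsilon+1-\sqrt{1-x^2}\big\},
\]
and every boundary point lies in some neck with $|x|\le1/\sqrt2$. The width of the neck is at least $x^2$ and increases with $|x|$.

Let $s\le1/4$. From a boundary point, move horizontally away from $x=0$ by a distance between $s/4$ and $s/2$, and then vertically by less than $s/2$. The points reached in this way cover an area of at least $c's^3$. Hence $V(z,s)\ge c's^{n+1}$ for all $z\in\partial M_\varepsilon$ and $s\le1$.

Now take the function that equals $1$ on one chamber and $-1$ on the other, interpolated linearly over $\{|x|\le\sqrt\varepsilon\}$ in the two necks that join different chambers. Its variance is at least $c'$ and its energy is $O(\sqrt\varepsilon)$. So the first positive eigenvalue tends to $0$.
\end{example}

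\begin{example}[Thin slabs]\label{ex:slab}
Let $n\ge3$, and let $(N,g_N)$ be a closed manifold of dimension $n-1$ with $\Ric_N\ge-L^2/4$ for some $L>0$. Consider
\[
M=[-w,w]\times N,\qquad g=dt^2+\cos^2(Lt)\,g_N,
\]
where $Lw$ is so small that $\cos^2(Lw)\ge\frac12$ and $(n-2)\tan^2(Lw)\le\frac12$. The mixed components of the Ricci tensor vanish, and $\Ric(\partial_t,\partial_t)=(n-1)L^2$. For a unit vector $\xi$ tangent to $N$,
\[
\Ric(\xi,\xi)\ge-\frac{L^2}{4\cos^2(Lt)}+L^2-(n-2)L^2\tan^2(Lt)\ge0.
\]
Moreover, $\II=-L\tan(Lw)\,g$. Thus $\Ric\ge0$, and all principal curvatures lie in $[-2L^2w,0]$.

Let $\Sigma$ be a closed surface of constant curvature $-\varepsilon^{-2}$ with injectivity radius at least $2$. Such surfaces exist because surface groups are residually finite. Take for $N$ the product of $\Sigma$ with a fixed flat torus of dimension $n-3$, and put $L=2/\varepsilon$ and $w=\varepsilon^2$. For small $\varepsilon$ we then have $\Ric\ge0$ and $\II\ge-8$.

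A disc of radius $s/4\le1$ in $\Sigma$ has area $2\pi\varepsilon^2(\cosh(s/4\varepsilon)-1)\ge c'(s^2+s^4/\varepsilon^2)$. Therefore, for all $x\in M$ and $s\le1$,
\[
V(x,s)\ge c'\min\{s,\varepsilon^2\}\,s^{n-3}\big(s^2+s^4/\varepsilon^2\big)\ge c's^{n+1}.
\]
On the other hand, the maximal number of $\frac14$-separated points in $B(x,1)$ tends to infinity as $\varepsilon\to0$, since this is so in $\Sigma$. Hence the family is not precompact. Note also that $V(x,1)\to\infty$. So the standing assumptions of Theorem \ref{thm1} alone do not imply precompactness.
\end{example}

\begin{remark}
a) Keep $N$ and $L$ fixed in Example \ref{ex:slab} and let $w\to0$. This shows that every closed $(n-1)$-manifold is a Gromov--Hausdorff limit of $n$-manifolds with $\Ric\ge0$ and $\sup|\II|\to0$. For $n\ge3$, bounds on $\Ric$, $|\II|$ and the diameter therefore do not imply precompactness. The version of Wong's theorem recorded in \cite{Perales} needs a further hypothesis, such as a lower Ricci bound for $\partial M$.

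b) Outside the non-collapsed setting of Theorem \ref{thm1}, the volume condition is sufficient but not necessary. Taking the product with a short circle does not change the Dynkin constant, while it makes the right hand side of \eqref{eq:wiener} large. Such collapsed manifolds may satisfy a rolling ball condition, and in that case the estimates of \cite{Chen,JWang} are not contained in ours.
\end{remark}

\end{document}
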